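\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\spag}[1]{\langle #1\rangle}
\newcommand{\bi}{\bar\imath}
\newcommand{\bj}{\bar\jmath}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}

\title{Soft Factor Structure of All Tree Amplitudes\\ in Spinor and Scalar Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
MHV amplitudes of massless electrodynamics are known to equal a base amplitude times one soft factor per photon. We show that every tree amplitude has this form on the support of the scattering equations. The result holds for all helicities, for any number of photons, charged fermions and charged scalars, and for arbitrary charges and couplings $|\phi|^2|\phi'|^2$. The interactions among the charged particles are summed by one explicit determinant. We prove the formula by embedding electrodynamics in super-Yang-Mills theory with a gauge algebra built from the charges. We then extend it to $\mathcal N=2$ supersymmetry and to charged particles of arbitrary masses.
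\end{abstract}

\section{Introduction}

Gauge theory amplitudes are often far simpler than their Feynman diagrams. The standard example is the Parke-Taylor formula for MHV gluon scattering \cite{PT}. It extends to all helicities once the external spinors are replaced by points on a sphere that solve the scattering equations \cite{Witten,RSV,GLM}. In quantum electrodynamics (QED), compact results for a single fermion line have long been available \cite{KS,OS,BH}. Bartsch, Kampf and Podiv\'in \cite{BKP} recently showed that all MHV amplitudes of massless spinor and scalar QED, which contain at most four charged particles, are products of a base amplitude and soft factors. They left open how this form should be corrected to produce the multiparticle poles of N$^k$MHV amplitudes.

Several methods reach beyond MHV. The MHV rules \cite{OS} distribute the photons over several vertices. Amplitudes with many massless flavors can be reduced recursively to supersymmetric ones \cite{DHPS,Melia} and then dressed with color factors \cite{JO}; see \cite{BPV} for a recent treatment that includes the abelian case. He and Zhang \cite{HZ} used this reduction to find scattering equation integrands for color-ordered amplitudes. These are explicit for up to four quark lines and grow more involved beyond. The representation of \cite{DKW} allows any number of quarks, but takes the amplitudes as input. With masses, explicit formulae are known for up to three massive bosons \cite{Naculich} and on the Coulomb branch of $\mathcal N=4$ super-Yang-Mills theory (SYM) \cite{CGHMSW,GM}, where additional scalars are exchanged.

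In this article we give a closed formula for all tree amplitudes of spinor and scalar QED, massless or massive. Each photon, of either helicity, contributes the soft factor of \cite{BKP} evaluated on the sphere. The interactions of the charged lines contribute one determinant, and no sum over orderings appears. The multiparticle poles arise from the sum over solutions of the scattering equations. The proofs use the known SYM formulae together with two statements that we establish in the Appendices.

\section{Massless electrodynamics}

We consider any number of Dirac fermions and complex scalars with arbitrary charges,
\begin{equation}\label{lag}
\mathcal L=-\frac14F_{\mu\nu}F^{\mu\nu}+\sum_\alpha i\bar\psi_\alpha\gamma^\mu D_\mu\psi_\alpha+\sum_\alpha|D\phi_\alpha|^2-\frac12\sum_{\alpha,\beta}\lambda_{\alpha\beta}|\phi_\alpha|^2|\phi_\beta|^2 .
\end{equation}
Here $D=\partial-ieqA$ on a field of charge $q$, and $e=1/\sqrt2$ as in \cite{BKP}. There are $n\ge4$ particles, all incoming, with generic momenta. We drop conventional overall phases, which depend only on the number of particles of each spin and helicity.

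Flavor is conserved along each charged line of a diagram, if the vertex $-2i\lambda_{\alpha\alpha}$ is counted as the sum of its two routings. An amplitude is therefore a sum over the allowed pairings of its charged particles into lines, weighted by the sign of the fermion permutation. Each term is an amplitude in which all lines have different flavors, so it is enough to compute those.

We label the lines by $i=1,\dots,m$ and the photons by $k$. Line $i$ has ends $i$ and $\bi$, of charges $q_i$ and $-q_i$. The ends of a fermion line have opposite helicities, and $i$ denotes the negative one. Either end of a scalar line may be called $i$, and we refer to this choice as its orientation. The set of scalar lines is $B$. We write $\lambda_{ij}$ for the quartic coupling of two lines, which is zero unless both are in $B$.

Let $N$ consist of the ends $1,\dots,m$ and the negative helicity photons, and let $P$ contain the other particles. Assign to each particle a point $\sigma_a\in\mathbb C^2$, write $(ab)=\det(\sigma_a,\sigma_b)$, and define
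\begin{equation}\label{measure}
d\mu=\frac{\prod_a d^2\sigma_a}{\mathrm{vol}\,GL(2)}
\prod_{I\in N}\delta^2\Big(|I]-\sum_{p\in P}\frac{|p]}{(Ip)}\Big)
\prod_{p\in P}\delta^2\Big(|p\rangle-\sum_{I\in N}\frac{|I\rangle}{(pI)}\Big).
\end{equation}
The delta functions impose momentum conservation, which we leave implicit, and reduce any integral to a finite sum. The amplitude is N$^{|N|-2}$MHV.

Our input is the connected formula for the color-ordered tree amplitudes of $\mathcal N=4$ SYM \cite{Witten,RSV}, proved in \cite{Skinner}. In the equivalent form of \cite{GLM,HLW} it reads
\begin{equation}\label{RSV}
\mathcal A(a_1\dots a_n)=\int d\mu\;\PT(a_1\dots a_n)\prod_{I\in N}\delta^{0|4}\Big(\eta_I-\sum_{p\in P}\frac{\eta_p}{(Ip)}\Big),
\end{equation}
where $\PT(a_1\dots a_n)=1/\big((a_1a_2)(a_2a_3)\cdots(a_na_1)\big)$. We take gluons for the photons. For the ends $(i,\bi)$ we take the components $(\eta^2\eta^3\eta^4,\eta^1)$ on a fermion line and $(\eta^3\eta^4,\eta^1\eta^2)$ on a scalar line. The indices $1$ and $2$ then give one determinant each,
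\begin{equation}\label{comp}
A^{\rm SYM}(a_1\dots a_n)=\int d\mu\,\det C\,\det C_B\;\PT(a_1\dots a_n),\qquad C_{ij}=\frac1{(i\bj)} .
\end{equation}
The matrix $C$ is $m\times m$, and $C_B$ is its restriction to the scalar lines. Empty determinants equal one.

\subsection{Spinor electrodynamics}

We begin with $B=\emptyset$. The soft factor of photon $k$ on the sphere is
\begin{equation}\label{soft}
S_k=\sum_{i=1}^m q_i\frac{(i\bi)}{(ik)(\bi k)} .
\end{equation}
Replacing $(ab)$ by $\spag{ab}$ gives the usual eikonal factor of a positive helicity photon. Let us first see what multiplies these factors when there are few lines.

\subsubsection*{Two and four charged fermions}

For $N=\{I,J\}$ there is a single solution, with $\sigma_a\propto|a\rangle$ and $1/(pI)=\spag{pJ}/\spag{IJ}$. Any function $f$ of the brackets with degree $-2$ in each $\sigma_a$ then satisfies
\begin{equation}\label{MHVrule}
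\int d\mu\,f=\spag{IJ}^4\,f\big|_{(ab)\to\spag{ab}} .
\end{equation}
For one line and one negative helicity photon $g$ we have $\det C=-\spag{\bar1g}/\spag{1g}$. For two lines we have $\det C=\spag{\bar1\bar2}/\spag{12}$. Hence
\begin{align}
\int d\mu\,\frac{\det C}{(1\bar1)^2}\prod_kS_k&=-q_1\frac{\spag{1g}^2}{\spag{1\bar1}}\prod_{k\ne g}S_k,\label{one}\\
\int d\mu\,\frac{q_1q_2\det C}{(1\bar1)(2\bar2)(12)(\bar1\bar2)}\prod_kS_k&=q_1q_2\frac{\spag{12}^2}{\spag{1\bar1}\spag{2\bar2}}\prod_kS_k,\label{two}
\end{align}
with angle brackets in the soft factors on the right. These are the MHV amplitudes of \cite{KS,BKP}.

\subsubsection*{Six charged fermions}

Three lines without external photons give an NMHV amplitude with six diagrams. In each of them a central line exchanges one photon with each of the other two lines.

Compare this with $A^{\rm SYM}(123\bar3\bar2\bar1)$. Planarity and helicity conservation force the nested pairing, in which line $2$ separates line $1$ from line $3$. This amplitude therefore consists of exactly the two QED diagrams with line $2$ in the center. Using \eqref{comp} and adding the other choices of center, we get
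\begin{equation}\label{three}
A=q_1q_2q_3\int d\mu\,\det C\left(\frac{q_2}{(1\bar1)(3\bar3)(12)(23)(\bar1\bar2)(\bar2\bar3)}+\text{cyclic}\right).
\end{equation}

\subsubsection*{Soft factor form for all amplitudes}

The integrands \eqref{one}--\eqref{three} are sums over trees whose vertices are the charged lines. For a symmetric $m\times m$ matrix $G$ define
\begin{equation}\label{L}
w_{ij}=G_{ij}\frac{(i\bi)(j\bj)}{(ij)(\bi\bj)},\qquad L_{ij}=-w_{ij}\quad(i\ne j),\qquad L_{ii}=\sum_{j\ne i}w_{ij}.
\end{equation}
Let ${\det}'L$ be the determinant of $L$ with one row and the corresponding column removed. By the matrix-tree theorem,
\begin{equation}\label{W}
W[G]\equiv\frac{{\det}'L}{\prod_i(i\bi)^2}=\frac1{\prod_i(i\bi)^2}\sum_T\prod_{\{i,j\}\in T}w_{ij},
\end{equation}
where $T$ runs over the trees with vertex set $\{1,\dots,m\}$. Our first result is that, for any number of fermion lines and any number of photons of either helicity,
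\begin{equation}\label{mainF}
\boxed{\;A=\int d\mu\,\det C\;W[G]\prod_{k\in\text{photons}}S_k,\qquad G_{ij}=q_iq_j .\;}
\end{equation}
In particular, \eqref{three} becomes an all-multiplicity formula when the soft factors are inserted under the integral.

The matrix $L$ is itself related to soft factors. As $\sigma_{\bi}\to\sigma_i$, the ratio $L_{ii}/(i\bi)$ tends to $q_i$ times the soft factor of the other lines at $\sigma_i$. This resembles the tree and determinant formulae for MHV gravitons \cite{NSVW,Hodges}.

\subsubsection*{Proof of the formula}

The idea is to store the flavors and charges in the gauge algebra of SYM. We keep $G$ general and allow scalar lines, since both will be needed below.

For every complex symmetric matrix $G$ there is a contragredient Lie algebra $\g(G)$, in general of infinite dimension, with the following properties \cite[Chapter 1 and Theorem 2.2]{Kac}. It is generated by a finite-dimensional abelian subalgebra $\h$ and elements $e_i,f_i$. It carries an invariant symmetric bilinear form $(\cdot\,|\,\cdot)$, which is nondegenerate both on $\g(G)$ and on $\h$. There are linearly independent $h_i\in\h$ such that, for all $h\in\h$,
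\begin{equation}\label{alg}
\begin{gathered}
{}[h,e_i]=(h_i|h)\,e_i,\qquad [h,f_i]=-(h_i|h)\,f_i,\qquad [e_i,f_j]=\delta_{ij}h_i,\\
(e_i|f_j)=\delta_{ij},\qquad (h_i|h_j)=G_{ij},
\end{gathered}
\end{equation}
and
\begin{equation}\label{commute}
[e_i,e_j]=[f_i,f_j]=0\qquad\text{whenever }G_{ij}=0 .
\end{equation}
The algebra is graded by $\deg e_i=-\deg f_i=1$, and the form pairs opposite degrees. The parts of degree $0$, $1$ and $-1$ are $\h$, the span of the $e_i$ and the span of the $f_i$.

Since the $h_i$ are independent, we can choose $h_\gamma\in\h$ with $(h_i|h_\gamma)=q_i$ for all $i$. Consider SYM with gauge algebra $\g(G)$, and give the states in \eqref{comp} the colors
\begin{equation}\label{colors}
X_i=e_i,\qquad X_{\bi}=f_i,\qquad X_k=h_\gamma .
\end{equation}
We compute the full amplitude of these states in two ways.

First, Appendix \ref{appB} shows that they belong to a consistent truncation with abelian gauge fields. Their amplitude is the sum of the Feynman diagrams of \eqref{lag}, with all charges and quartic couplings removed from the vertices and replaced by the weights
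\begin{equation}\label{weights}
\begin{array}{ll}
q_i&\text{for an external photon attached to line }i,\\
G_{ij}&\text{for an internal photon joining lines }i\text{ and }j,\\
G_{ij}/2&\text{for a quartic vertex joining scalar lines }i\text{ and }j.
\end{array}
\end{equation}

Second, the decomposition of \cite{DDM} writes the same amplitude as
\begin{equation}\label{DDM}
\sum_\rho c_\rho\,A^{\rm SYM}(1,\rho,\bar1),\qquad
c_\rho=\big(X_1\,\big|\,[X_{\rho_1},[X_{\rho_2},\dots[X_{\rho_{n-2}},X_{\bar1}]\dots]]\big),
\end{equation}
where $\rho$ runs over the orderings of the other $n-2$ particles. This does not require a finite-dimensional algebra. Indeed, the Berends-Giele current \cite{BG} of all particles except $1$ is a multilinear Lie polynomial in their colors, with coefficients independent of the algebra. The nested commutators in \eqref{DDM} are a basis of such polynomials. Evaluating on large matrices with the trace form identifies their coefficients with the color-ordered amplitudes.

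When we insert \eqref{comp} into \eqref{DDM}, only the Parke-Taylor factor depends on $\rho$. In Appendix \ref{appA} we prove the identity
\begin{equation}\label{identity}
-\sum_\rho c_\rho\,\PT(1,\rho,\bar1)=W[G]\prod_kS_k .
\end{equation}
Equating the two computations gives, for every symmetric $G$,
\begin{equation}\label{master}
\int d\mu\,\det C\,\det C_B\;W[G]\prod_kS_k=\text{sum of diagrams with the weights \eqref{weights}}.
\end{equation}
For $B=\emptyset$ and $G_{ij}=q_iq_j$ these are the diagrams of spinor QED, which proves \eqref{mainF}.

\subsection{Scalar electrodynamics}

With scalars there is an obstacle. In \eqref{weights}, supersymmetry ties the quartic vertex to photon exchange, whereas the couplings $\lambda_{ij}$ in \eqref{lag} are free. The two interactions behave differently when a line is reversed, and this lets us separate them. For any mixture of fermion and scalar lines we find
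\begin{equation}\label{mainS}
\boxed{\;A=\frac1{2^{|B|}}\sum_{\text{orientations}}\int d\mu\,\det C\,\det C_B\;W[G]\prod_kS_k,\qquad G_{ij}=q_iq_j+2\lambda_{ij}.\;}
\end{equation}
The sum runs over the orientations of the scalar lines. Reversing line $i$ exchanges the particles called $i$ and $\bi$ everywhere, including in $d\mu$, and sends $q_i\to-q_i$. It leaves $\lambda_{ij}$ and every $S_k$ unchanged.

To prove \eqref{mainS}, fix a reference orientation with charges $q_i$. Put $\tau_i=-1$ if line $i$ is reversed and $\tau_i=1$ otherwise. The term labelled by $\tau$ is given by \eqref{master}, with charges $\tau_iq_i$ and with $G_{ij}=\tau_i\tau_jq_iq_j+2\lambda_{ij}$.

Reversing a scalar line changes the sign of its one-photon vertex and preserves its two-photon and quartic vertices. Rewriting a diagram in the reference orientation thus gives one factor $\tau_i$ for each photon attached to line $i$. The three weights \eqref{weights} become
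\begin{equation}\label{tauweights}
q_i,\qquad q_iq_j+2\tau_i\tau_j\lambda_{ij},\qquad \lambda_{ij}+\tfrac12\tau_i\tau_jq_iq_j .
\end{equation}
The parts independent of $\tau$ are precisely the couplings of \eqref{lag}.

Now contract each charged line of a tree diagram to a point. The internal photons and quartic vertices become the edges of a tree on $\{1,\dots,m\}$. Expand the product of the weights \eqref{tauweights}, and in each term mark the edges that contribute their $\tau$-dependent part. The marked edges join scalar lines only, and they form a forest. If there is at least one, some line $i\in B$ meets exactly one of them. The term is then odd in $\tau_i$ and cancels in the sum. Only the term without marked edges survives, which proves \eqref{mainS}.

\subsubsection*{Four charged scalars}

As a check, take two scalar lines and positive helicity photons. By \eqref{MHVrule}, one orientation gives $G_{12}\,x\prod_kS_k$, where
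\begin{equation}
x=\frac{\spag{12}\spag{\bar1\bar2}}{\spag{1\bar1}\spag{2\bar2}} .
\end{equation}
By the Schouten identity, reversing either line sends $x\to1-x$. The average is
\begin{equation}\label{fourscalar}
A=\Big(q_1q_2\big(x-\tfrac12\big)+\lambda_{12}\Big)\prod_kS_k .
\end{equation}
For one flavor of unit charge with potential $\frac\lambda4|\phi|^4$ we have $\lambda_{12}=\lambda/2$. Adding the second pairing $\bar1\leftrightarrow\bar2$ gives
\begin{equation}
A=-\left(\frac{\spag{12}^2\spag{\bar1\bar2}^2}{\spag{1\bar1}\spag{1\bar2}\spag{2\bar1}\spag{2\bar2}}+1-\lambda\right)\prod_kS_k .
\end{equation}
Up to the conventional sign this is the result of \cite{BKP}, including its constant $1-\lambda$.\footnote{For two different flavors of unit charge, \eqref{fourscalar} corresponds to the constant $\frac12-\lambda_{12}$, while \cite{BKP} quotes $1-\lambda_{12}$. The value $\frac12$ is forced, because photon exchange must be odd under $x\to1-x$.}

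\subsection{$\mathcal N=2$ supersymmetry}

Consider $\mathcal N=2$ QED with hypermultiplets $\Phi_i,\overline\Phi_i$ of charges $\pm q_i$ and vector multiplets $V^\pm$. Put $\Phi_i$ and $V^-$ in $N$, and put $\overline\Phi_i$ and $V^+$ in $P$. In every helicity sector the superamplitude is
\begin{equation}\label{N2}
\mathcal A=\int d\mu\,\prod_{I\in N}\delta^{0|2}\Big(\eta_I-\sum_{p\in P}\frac{\eta_p}{(Ip)}\Big)\det C\;W[G]\prod_kS_k,\qquad G_{ij}=q_iq_j .
\end{equation}

To see this, expand the $\mathcal N=4$ multiplet in $\eta^3$ and $\eta^4$. The coefficients of $1$, $\eta^4$, $\eta^3$ and $\eta^3\eta^4$ are $V^+$, $\Phi$, $\overline\Phi$ and $V^-$. They have charges $0,1,-1,0$ under the R-symmetry that rotates $\eta^3$ and $\eta^4$ by opposite phases. Restrict each field to the part of $\g(G)$ whose degree equals this charge.

As in an orbifold projection \cite{KaSi}, these configurations are the fixed points of a symmetry of the field equations, so the truncation is consistent. It preserves the supersymmetries with indices $1,2$. What remains is an abelian $\mathcal N=2$ theory with one hypermultiplet per line. An exchanged vector multiplet has weight $(h_i|h_j)=q_iq_j$ and an external one has weight $q_i$, so its tree amplitudes are those of $\mathcal N=2$ QED. In \eqref{RSV}, the index $3$ gives $\det C$ and the index $4$ gives one. Equations \eqref{DDM} and \eqref{identity} then yield \eqref{N2}.

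For two lines in the MHV sector, \eqref{N2} equals $q_1q_2\,\delta^{(4)}(Q)\prod_kS_k/(\spag{1\bar1}\spag{2\bar2})$. Antisymmetrizing in $\bar1,\bar2$ reproduces the one-flavor superamplitude of \cite{BKP}.

\section{Extension to massive charged particles}

We now give each line an arbitrary mass $M_i$. The identity \eqref{identity} contains no momenta, so it can also be used in six dimensions, where mass is momentum in an extra direction. Dimensional reduction alone does not give QED, because the extra components of the photon are exchanged between the lines. A second average will remove them.

\subsection{Six-dimensional input}

We use the formula for $(1,1)$ SYM proposed in \cite{GM} and proved in \cite{AGM}, with the spinor conventions of those papers. Each null momentum is written as $K_{aAB}=\spag{\kappa_{aA}\kappa_{aB}}$, where $A,B=1,\dots,4$ and the brackets now contract little group indices. Each particle carries polarization spinors $\epsilon_{aA}$ and $\epsilon_a^A$ of the two chiralities. The first is the contraction of $\kappa_{aA}$ with a little group spinor $\epsilon_a$.

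The measure $d\mu_6$ is that of Cachazo, He and Yuan \cite{CHY}. It localizes points $z_a\in\mathbb C$ on $\sum_{b\ne a}K_a\cdot K_b/z_{ab}=0$, where $z_{ab}=z_a-z_b$. On each solution, two-component spinors $u_a,v_a$ are fixed, up to a common $SL(2)$ acting on the $u_a$, by
\begin{equation}
\sum_{b\ne a}\frac{\spag{u_au_b}}{z_{ab}}\,\epsilon_{bA}=\spag{v_a\kappa_{aA}},\qquad\spag{v_a\epsilon_a}=1 .
\end{equation}
The equations of opposite chirality define $\tilde u_a$. For $a\neq b$ set
\begin{equation}
U_{ab}=\frac{\spag{u_au_b}}{z_{ab}},\qquad \tilde U_{ab}=\frac{[\tilde u_a\tilde u_b]}{z_{ab}},\qquad H_{ab}=\frac{\epsilon_{aA}\epsilon_b^A}{z_{ab}} .
\end{equation}
The diagonal of $H$ is determined by $\sum_au_aH_{ab}=0$. The reduced determinant ${\det}'H$ is the minor without the rows and columns $a,b$, divided by $\spag{u_au_b}[\tilde u_a\tilde u_b]$. The color-ordered superamplitude is
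\begin{equation}\label{6d}
\int d\mu_6\;\PT\;{\det}'H\,\exp\sum_{a<b}\Big(U_{ab}\,\eta_{aI}\eta_b^I+\tilde U_{ab}\,\tilde\eta_{a\dot I}\tilde\eta_b^{\dot I}\Big),\qquad I,\dot I=1,2 .
\end{equation}
In this Section $(ab)$ means $z_{ab}$ inside $\PT$, $W$ and $S_k$. Constants that convert the normalization of states and coupling to ours are included in $d\mu_6$.

A particle without Grassmann variables is a gluon with field strength $\epsilon^A\epsilon_B$. The component $\eta_I$ is a gluino $\chi_I$ with wavefunction $\epsilon^A$, and $\eta_I\tilde\eta_{\dot I}$ is a scalar $\varphi_{I\dot I}$. Polarization spinors that do not enter a wavefunction are auxiliary. For the ends $(i,\bi)$ we take $(\chi_1,\chi_2)$ on a fermion line and $(\varphi_{1\dot1},\varphi_{2\dot2})$ on a scalar line. The factor multiplying $\PT$ in \eqref{6d} is then
\begin{equation}
\mathcal K={\det}'H\;\det\big(U_{i\bj}\big)_{i,j=1}^m\;\det\big(\tilde U_{i\bj}\big)_{i,j\in B} .
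\end{equation}

\subsection{Soft factor form with masses}

Lift the four-dimensional momenta to the null vectors
\begin{equation}\label{lift}
K_i=(p_i,M_i,0),\qquad K_{\bi}=(p_{\bi},-M_i,0),\qquad K_k=(p_k,0,0),
\end{equation}
and keep the photon polarizations four-dimensional. A six-dimensional Weyl field with extra momentum $(M_i,0)$ is a four-dimensional Dirac field of mass $M_i$. We use this identification to turn the external Dirac spinors into the wavefunctions $\epsilon_i^A$ and $\epsilon_{\bi}^A$. Either end of a fermion line may now be called $i$.

Let $R$ be the rotation by $\pi$ in the plane of the two extra dimensions. For $s\in\{\pm1\}^m$, apply $R$ to the momenta and spinors of both ends of each line with $s_i=-1$. This preserves momentum conservation. The sign ambiguity of $R$ on spinors cancels between the two ends. The amplitude of massive QED is
\begin{equation}\label{mainM}
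\boxed{\;A=\frac1{2^{m+|B|}}\sum_s\sum_{\text{orientations}}\int d\mu_6\;\mathcal K\;W[G]\prod_kS_k,\qquad G_{ij}=q_iq_j+2\lambda_{ij}.\;}
\end{equation}
For generic four-dimensional momenta no six-dimensional propagator is on shell. Each integral, which is a rational function of the external data, is therefore regular at these special kinematics. If its solutions degenerate there, it is understood as a limit.

Let us prove \eqref{mainM}. The truncation of Appendix \ref{appB} holds in six dimensions, and so do \eqref{DDM}, \eqref{identity} and the argument following \eqref{tauweights}. At fixed $s$, the average over orientations is thus the tree amplitude of six-dimensional QED with Weyl fermions, charges $q_i$ and couplings $\lambda_{ij}$.

Take one of its diagrams in Feynman gauge. Cutting an internal photon, or separating the two lines at a quartic vertex, divides the diagram into two parts made of complete lines. By \eqref{lift} the momentum flowing between the parts is four-dimensional. Hence all momenta and external polarizations attached to a line are invariant under $R$.

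Line $i$ contributes a Lorentz tensor with one index for each internal photon attached to it. By covariance, rotating its two ends rotates this tensor by $R$. This multiplies a component by $-1$ for each index along the extra dimensions.

Split each photon propagator into its four-dimensional and its extra-dimensional part. The term in which a set $E$ of photons takes the second part depends on $s$ only through $\prod_{\{i,j\}\in E}s_is_j$. The set $E$ is a forest. If it is nonempty it has a leaf, and the sum over $s$ vanishes. The term with $E=\emptyset$ is independent of $s$. It describes fermions and scalars of masses $M_i$ coupled to a four-dimensional photon, which is the required QED diagram. This proves \eqref{mainM}.

The formula can be checked for any number of lines when there is one photon. In that case $S_k=\sum_aq_a/z_{ka}$, summed over all charged particles. If $q_a/(p_a\cdot p_k)$ is the same for all of them, $S_k$ is proportional to the scattering equation of the photon and the amplitude vanishes. This is the radiation zero of \cite{BB}.

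\section{Conclusion}

We have shown that the soft factor form of MHV amplitudes extends to the whole tree-level S-matrix of spinor and scalar electrodynamics. In \eqref{mainF}, \eqref{mainS}, \eqref{N2} and \eqref{mainM}, all dependence on charges and quartic couplings sits in the same function $W[G]\prod_kS_k$. This answers the question raised in \cite{BKP} about N$^k$MHV amplitudes. The soft factors need no correction, provided that they are evaluated on the solutions of the scattering equations. The massless MHV sector has only one solution, which is why the product is visible there directly in the external spinors.

Beyond MHV the solutions are in general algebraic functions of all the momenta, and only their sum is rational. Scalars, masses and identical particles require the additional finite sums described above. We therefore make no claim about numerical efficiency. It would be interesting to find a comparably short formula that is rational term by term, and a non-abelian analogue of the determinant.

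\appendix

\section{The color identity}\label{appA}

Here we prove \eqref{identity}. The first step is the standard Ward identity of a current algebra, whose abelian case is the eikonal identity. Tree expansions of the invariant form of $\g(G)$ go back to \cite{SV} and have been used for kinematic numerators \cite{FVW}. Determinant expressions for Parke-Taylor sums dressed with matrix colors appear in \cite{Zhang}.

Both sides of \eqref{identity} have degree $-2$ in each $\sigma_a$, so we may set $(ab)=z_{ab}$. Denote the left side, for arbitrary colors $X_a$, by $\Omega$. With only two points, $\Omega=(X_1|X_{\bar1})/z_{1\bar1}^2$.

\paragraph{Removing one point.}
Let $c\ne1,\bar1$. As a function of $z_c$, $\Omega$ has only simple poles and falls off as $z_c^{-2}$. We claim that
\begin{equation}\label{ward}
\Omega=\sum_{b\ne c}\frac1{z_{cb}}\;\Omega\big(c\text{ removed},\ X_b\to[X_c,X_b]\big).
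\end{equation}
It is enough to compare residues. For $b\ne1,\bar1$ the pole comes from the orderings $(\dots cb\dots)$ and $(\dots bc\dots)$. Their Parke-Taylor factors have opposite residues, and the colors combine as
\[
[X_c,[X_b,Y]]-[X_b,[X_c,Y]]=[[X_c,X_b],Y].
\]
For $b=\bar1$ only the orderings that end in $c$ contribute, and they already contain $[X_c,X_{\bar1}]$. For $b=1$ only those that start with $c$ contribute, and we use $-(X_1|[X_c,Y])=([X_c,X_1]|Y)$. This proves \eqref{ward}.

\paragraph{Photons.}
Take the colors \eqref{colors}, and let $X_c=h\in\h$. By \eqref{alg}, equation \eqref{ward} says that the point $c$ contributes the factor
\begin{equation}\label{cartan}
\sum_i(h_i|h)\Big(\frac1{z_{ci}}-\frac1{z_{c\bi}}\Big)=\sum_i(h_i|h)\frac{z_{i\bi}}{z_{ci}z_{c\bi}} .
\end{equation}
For $h=h_\gamma$ this is $S_c$. Removing the photons one at a time gives $\prod_kS_k$. It remains to show that $\Omega=W[G]$ when there are no photons.

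\paragraph{Degree in $G$.}
Consider a nested commutator of $u$ generators of type $e$ and $v$ of type $f$. Using only \eqref{alg} and the Jacobi identity, it reduces to a combination of
\begin{itemize}
\item commutators of $u-v$ generators $e$, with coefficients of degree $v$, if $u>v$;
\item the elements $h_i$, with coefficients of degree $u-1$, if $u=v$;
\item commutators of $v-u$ generators $f$, with coefficients of degree $u$, if $u<v$.
\end{itemize}
The coefficients are fixed homogeneous polynomials in the entries of $G$.

This follows by induction on the length. Commuting with $e_i$ lengthens a commutator of $e$'s, sends $h_j$ to $-G_{ij}e_i$, and sends $f_j$ to $\delta_{ij}h_i$. In a commutator of two or more $f$'s it replaces an $f_i$ by $h_i$, which then acts on its neighbor in the bracket and produces a factor linear in $G$. Commuting with $f_i$ works in the same way.

In $c_\rho$ we have $u=m-1$ and $v=m$. Hence $\Omega$ is a homogeneous polynomial of degree $m-1$ in the variables $G_{ij}$, $i\le j$.

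\paragraph{Only trees occur.}
Associate with each monomial the graph on $\{1,\dots,m\}$ that has one edge for each factor $G_{ij}$. Suppose that this graph is disconnected, and set to zero all entries of $G$ that are absent from the monomial. By \eqref{alg} and \eqref{commute}, generators belonging to different components then commute.

In each $c_\rho$, take the innermost generator that lies outside the component of line $1$. It acts on a commutator of generators from that component and gives zero. Thus $\Omega$ vanishes for all values of the remaining entries, and the monomial has coefficient zero. A connected graph with $m$ vertices and $m-1$ edges is a tree, so only the monomials $\prod_{\{i,j\}\in T}G_{ij}$ of trees $T$ occur.

\paragraph{The coefficient of a tree.}
To isolate the term of $T$, set $G_{ij}=0$ outside its edges. For $m\ge2$, choose a leaf $l\ne1$ of $T$, with neighbor $j$. Among the other colors, $e_l$ can fail to commute only with $f_l$ and $e_j$. By \eqref{ward}, the only poles in $z_l$ are then at $z_{\bar l}$ and $z_j$. The fall-off $z_l^{-2}$ makes their residues opposite, so
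\begin{equation}
\Omega=r\Big(\frac1{z_{l\bar l}}-\frac1{z_{lj}}\Big)=r\,\frac{z_{\bar lj}}{z_{l\bar l}\,z_{lj}} .
\end{equation}
The residue $r$ is the function $\Omega$ with $l$ removed and with color $[e_l,f_l]=h_l$ at $z_{\bar l}$. Equation \eqref{cartan} gives
\begin{equation}
r=G_{lj}\frac{z_{j\bj}}{z_{\bar lj}\,z_{\bar l\bj}}\,\Omega',
\end{equation}
where $\Omega'$ has the whole line $l$ removed. Therefore
\begin{equation}
\Omega=G_{lj}\frac{z_{j\bj}}{z_{l\bar l}\,z_{lj}\,z_{\bar l\bj}}\,\Omega'=\frac{w_{lj}}{z_{l\bar l}^2}\,\Omega' .
\end{equation}
We repeat this until only line $1$ is left, where $\Omega=1/z_{1\bar1}^2$. The result is the term of $T$ in \eqref{W}. Summing over $T$ completes the proof of \eqref{identity}.

\section{Validation of the embedding}\label{appB}

Tree amplitudes are read off from the perturbative solution of the classical field equations \cite{BG}. It is therefore enough to find a set of configurations that contains the external states \eqref{colors} and is closed under these equations. The equations involve only Lie brackets, so no reality or positivity condition on $\g(G)$ is needed.

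\subsection{Four dimensions}

The fields of $\mathcal N=4$ SYM are $A_\mu$, $\chi^A$, $\bar\chi_A$ and $\varphi^{AB}$, with $\bar\varphi_{AB}=\frac12\varepsilon_{ABCD}\varphi^{CD}$. The covariant derivative is $D=\partial-ie[A,\cdot\,]$, and $e=1/\sqrt2$ matches the normalization of \eqref{RSV} and \eqref{DDM}. The Yukawa couplings are proportional to $(\bar\varphi_{AB}|[\chi^A,\chi^B])$ and $(\varphi^{AB}|[\bar\chi_A,\bar\chi_B])$. When the only nonzero scalars are $Z=\varphi^{12}$ and $\bar Z=\bar\varphi_{12}$, the scalar Lagrangian is
\begin{equation}\label{scalarL}
(D_\mu\bar Z|D^\mu Z)-\frac{e^2}2\big([Z,\bar Z]\,\big|\,[Z,\bar Z]\big).
\end{equation}
We take $A_\mu\in\h$ and
\begin{equation}\label{ansatz}
\chi^1=\sum_{i\notin B}\psi_ie_i,\qquad\bar\chi_1=\sum_{i\notin B}\bar\psi_if_i,\qquad Z=\sum_{i\in B}\phi_ie_i,\qquad\bar Z=\sum_{i\in B}\phi_i^*f_i,
\end{equation}
with all other fields zero.

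The potential has no term linear in the discarded scalars. The only Yukawa terms linear in a discarded field are $(\bar Z|[\chi^1,\chi^2])$ and $(Z|[\bar\chi_1,\bar\chi_2])$. They give the sources $[\bar Z,\chi^1]$ and $[Z,\bar\chi_1]$. Both vanish, because $[e_i,f_j]=0$ for $i\ne j$ and no line is both a fermion and a scalar. So the discarded fields stay zero.

The equations of the retained fields preserve the ansatz. The gauge current is built from brackets $[e_i,f_j]$ and lies in $\h$. Covariant derivatives preserve each direction $e_i$ or $f_i$. The same is true of the commutator with $[Z,\bar Z]=\sum_i|\phi_i|^2h_i$, which enters the scalar equations.

The truncated theory is thus an abelian gauge theory in which line $i$ couples minimally to $(h_i|A_\mu)$. An external photon of color $h_\gamma$ couples with strength $(h_i|h_\gamma)=q_i$. The propagator between $(h_i|A_\mu)$ and $(h_j|A_\nu)$ is the usual one times $(h_i|h_j)=G_{ij}$. With $e^2=1/2$, the potential in \eqref{scalarL} is
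\begin{equation}
\frac14\sum_{i,j\in B}G_{ij}|\phi_i|^2|\phi_j|^2 .
\end{equation}
Comparison with \eqref{lag} gives the quartic weight $G_{ij}/2$. The diagonal entries of $G$ never appear, since joining a line to itself would create a loop. This establishes \eqref{weights}.

\subsection{Six dimensions}

The fields of $(1,1)$ SYM are $A_M$, Weyl spinors $\chi_I$ and $\tilde\chi_{\dot I}$ of opposite chiralities, and scalars $\varphi_{I\dot I}$. The Yukawa coupling is proportional to
\[
\varepsilon^{IJ}\varepsilon^{\dot I\dot J}\big(\varphi_{I\dot I}\,\big|\,[\chi_J,\tilde\chi_{\dot J}]\big).
\]
We take $A_M\in\h$ and use \eqref{ansatz} with $\chi_1,\chi_2,\varphi_{1\dot1},\varphi_{2\dot2}$ in place of $\chi^1,\bar\chi_1,Z,\bar Z$. All other fields are zero.

The only possible sources for discarded fields are $[\varphi_{2\dot2},\chi_1]$ and $[\varphi_{1\dot1},\chi_2]$, and they vanish for the same reason as before. The scalar Lagrangian is again \eqref{scalarL}. The coefficients of $e_i$ in $\chi_1$ and of $f_i$ in $\chi_2$ form one charged Weyl fermion and its conjugate. The rest of the argument is unchanged, and gives the diagrams of six-dimensional QED with the weights \eqref{weights}.

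\end{document}
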